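# EFX on bipartite multigraphs in two rounds of choosing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshinmehr, Danaei, Kazemi, Mehlhorn and Rathi proved that every bipartite multigraph with monotone valuations has an EFX allocation. They also showed that one can be computed in pseudo-polynomial time, and in polynomial time for cancelable valuations. We give a short, self-contained proof of the whole theorem. The goods shared by each pair of agents are cut in two, and then every agent chooses once between two sets. No good is ever reassigned, and the EFX property is read off directly from the result.

## 1. The theorem

Let $G=(S\sqcup T,E)$ be a finite bipartite multigraph. Its $n$ vertices are *agents* and its $m$ edges are *goods*. Write $E_i$ for the set of goods incident to agent $i$, and put $E_{ij}=E_i\cap E_j$. We abbreviate $A\cup\{g\}$ to $A+g$ and $A\setminus\{g\}$ to $A-g$.

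Each agent $i$ has a valuation $v_i:2^E\to\mathbb R_{\ge0}$. It is *monotone*, meaning that $A\subseteq B$ implies $v_i(A)\le v_i(B)$, and it depends only on incident goods:
$$v_i(A)=v_i(A\cap E_i).$$
A monotone valuation $v$ is *cancelable* if $v(A)\le v(B)$ implies $v(A+g)\le v(B+g)$ for all $g\notin A\cup B$. This is the contrapositive of the definition in [1].

An *allocation* is a partition of all of $E$ into possibly empty bundles $X_i$, one per agent. Agent $i$ *envies* a set $A$ if $v_i(A)>v_i(X_i)$, and she envies agent $j$ if she envies $X_j$. The allocation is *EFX* if
$$v_i(X_j-g)\le v_i(X_i)\qquad\text{for all agents } i,j \text{ and all } g\in X_j .$$
The removed good $g$ need not be incident to $i$. If $i$ does not envy $j$, the condition for $i,j$ holds by monotonicity.

Algorithms access valuations by value queries. As usual, *pseudo-polynomial* means polynomial in $n$, $m$ and $\max_i v_i(E)$ when the values are integers.

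> **Theorem 1** (the main theorem of [1]). Every bipartite multigraph with monotone valuations has an EFX allocation. One can be computed in pseudo-polynomial time, and in polynomial time if the valuations are cancelable.

## 2. Previous proofs and what is new

Christodoulou, Fiat, Koutsoupias and Sgouritsa [2] introduced the graph model and proved that simple graphs have EFX allocations. They also showed that a good must sometimes go to an agent who is not one of its endpoints.

**Monotone valuations.** We know of three proofs that cover bipartite multigraphs. Each builds a partial EFX allocation, improves it by repeated exchanges while maintaining a list of invariants, and finally places the remaining goods.

- Afshinmehr et al. [1] prove Theorem 1 using six invariants and five algorithms. Some of the algorithms call earlier ones to restore invariants they have broken.
- Sgouritsa and Sotiriou [3] independently prove the existence statement, by a three-stage construction.
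- Afshinmehr, Ashuri, Mahmoudkhan and Mehlhorn [4] extend Theorem 1 to triangle-free multigraphs, by a three-phase construction.

**Cancelable valuations.** The simplest earlier argument we know is that of Bhaskar and Pandit [5]. It processes the agents of $S$ one at a time, distinguishes three cases for each, and inducts on the partial allocations. It does not prove Theorem 1, because the algorithm can fail for monotone valuations (see Section 5). EFX allocations are now known to exist on all multigraphs with cancelable valuations [6], and a parallel proof is reported in [7]. These results do not cover general monotone valuations either.

**What is new.** Our contribution is a direct proof of Theorem 1 at full strength. Beyond the standard two-agent lemma, which we also prove, it uses no improvement loop, potential function, invariant or induction. The construction and its verification are shorter even than those of [5] for the cancelable case.

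Several ingredients are borrowed. Letting one side cut every set $E_{st}$ is common to [1, 3, 5]. Pairing each $s\in S$ with a favourite neighbour, and offering her one piece against all her leftovers, is the plan of [5]. We add two observations.

1. **One comparison per agent replaces cancelability.** Each $t\in T$ compares two complementary piles of pieces at the outset (Step 3 below). She then envies no subset of the rejected pile, however that pile is later distributed. A related exchange appears inside a repair loop in [1, Algorithm 3]. Made first, and without the pieces reserved for Step 4, the choice never needs to be revisited.
2. **The three cases of [5] are a single choice.** This choice (Step 4) does not depend on the other choices made in that step, so only the final allocation needs to be examined.

## 3. Cutting a set in two

The following lemma is known. Existence and the lexicographic argument are due to Plaut and Roughgarden [8]. Polynomial time for cancelable valuations is due to Goldberg, Høgh and Hollender [9].

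> **Lemma 2.** For a monotone valuation $v$, every set $M$ of goods splits into a "high" part $H$ and a "low" part $L$, possibly empty, such that
> $$v(L)\le v(H)\qquad\text{and}\qquad v(H-g)\le v(L)\ \text{ for all } g\in H. \tag{1}$$
> The split can be found in pseudo-polynomial time, and in polynomial time if $v$ is cancelable.

*Proof.* Start with $H=M$ and $L=\emptyset$. While some $g\in H$ has $v(H-g)>v(L)$, replace the two parts by $H-g$ and $L+g$, and name them so that $v(L)\le v(H)$ again.

Both new parts are worth at least the old $v(L)$, and $H-g$ is worth strictly more. So each move either raises $v(L)$, or keeps $v(L)$ and adds a good to $L$. Thus $(v(L),|L|)$ increases lexicographically, and the process ends with (1). For integer values it makes at most $(v(M)+1)(|M|+1)$ moves.

If $v$ is cancelable, start instead with two empty sets. Go through the goods in nonincreasing order of $v(\{g\})$, adding each to whichever set is currently worth less (either one in a tie). Name the final sets so that $v(L)\le v(H)$.

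Let $g\in H$, and let $h$ be the last good added to $H$. The greedy rule and monotonicity give $v(H-h)\le v(L)$. If $g\ne h$, then $v(\{h\})\le v(\{g\})$. Adding the goods of $H-g-h$ to both sides, one at a time, gives $v(H-g)\le v(H-h)\le v(L)$. ∎

## 4. Proof of Theorem 1

Isolated agents receive nothing. They neither envy nor are envied, so we ignore them. Ties are broken arbitrarily.

### The construction

1. **Cut.** For each adjacent pair $s\in S$, $t\in T$, split $E_{st}$ into two *pieces* $H_{st}$ and $L_{st}$ by applying Lemma 2 to $v_t$.

2. **Point.** Each $s\in S$ names as her *partner* $p(s)$ the neighbour who cut her favourite piece. That is, $p(s)$ is a neighbour $t$ maximizing $\max\{v_s(H_{st}),v_s(L_{st})\}$.

3. **$T$ chooses.** For $t\in T$, let $N_t$ be the set of her neighbours $s$ with $p(s)\neq t$. Agent $t$ takes the one she prefers of the two *piles*
$$\bigcup_{s\in N_t}H_{st}\qquad\text{and}\qquad\bigcup_{s\in N_t}L_{st}.$$

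4. **$S$ chooses.** For $s\in S$, let $t=p(s)$. Step 3 did not touch $E_{st}$. Split the goods of $E_s$ not taken in Step 3 into $H_{st}$ and the rest, $R_s$, so that
$$R_s\cap E_t=L_{st}. \tag{2}$$
Agent $s$ takes the one she prefers of $H_{st}$ and $R_s$. The other is added to the bundle of $t$.

The sets $E_s$ for $s\in S$ partition $E$, so every good is allocated exactly once. Call the allocation $X$.

### The allocation is EFX

**An agent $s\in S$ envies nobody.** Let $t=p(s)$. Agent $s$ took the better of $H_{st}$ and $R_s\supseteq L_{st}$. By Step 2, she therefore values $X_s$ at least as much as every piece in $E_s$. Now consider what the other agents hold from $E_s$:

- her partner holds exactly the set she rejected in Step 4;
- each of her other neighbours holds exactly one piece, taken in Step 3;
- everyone else holds nothing.

She envies none of these sets.

**An agent $t\in T$ satisfies EFX towards each $s$ with $p(s)=t$.** We use (1) and (2). If $X_s=H_{st}$, then $X_t\supseteq L_{st}$, so
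$$v_t(X_s-g)\le v_t(L_{st})\le v_t(X_t)\qquad\text{for all } g\in X_s.$$
If $X_s=R_s$, then $X_t\supseteq H_{st}$, so
$$v_t(X_s)=v_t(L_{st})\le v_t(H_{st})\le v_t(X_t).$$

**An agent $t\in T$ envies nobody else.** The set $E_t$ consists of her two piles and the sets $E_{st}$ with $p(s)=t$. Each such $E_{st}$ is divided between $s$ and $t$. So whatever the remaining agents hold from $E_t$ lies in the pile that $t$ rejected. She holds the pile she preferred, so by monotonicity she does not envy even the union of their bundles.

Hence $X$ is EFX.

### Running time

Step 1 applies Lemma 2 at most $m$ times. Steps 2–4 take polynomial time, with two value queries per adjacent pair and two per agent. Both time bounds therefore follow from Lemma 2. ∎

The polynomial bound uses cancelability only for the agents in $T$.

## 5. Two complements

Neither is needed for Theorem 1.

### The comparison in Step 3 is needed

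For cancelable valuations, the high pile is always at least as good as the low pile. If every $t$ takes her high pile, our construction gives the allocation of [5], up to tie-breaking. For monotone valuations that allocation need not be EFX.

Let $S=\{1,2,3\}$ and $T=\{t,u\}$, with $E_{st}=\{h_s,\ell_s\}$ and $E_{su}=\{c_s\}$ for each $s\in S$. The valuations are as follows.

- Agent $s$ is additive, with value $3$ for $c_s$ and value $1$ for each of $h_s$ and $\ell_s$.
- Agent $u$ is additive, with value $1$ for each $c_s$.
- Agent $t$ values a set containing $x$ of the goods $h_s$ and $y$ of the goods $\ell_s$ at $2x+y^3$.

Then $H_{st}=\{h_s\}$, $H_{su}=\{c_s\}$ and $p(s)=u$ for every $s$. Suppose $t$ takes her high pile, which is worth $6$. Each $s$ then takes $c_s$, and $u$ receives $\{\ell_1,\ell_2,\ell_3\}$. After any one good is removed, this bundle is still worth $8$ to $t$, so EFX fails. In our Step 3, agent $t$ takes the low pile instead.

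### Multi-cycles

A *multi-cycle* is a multigraph whose underlying simple graph is a cycle. In [1], odd multi-cycles of length at least five are handled by two cases, one of which has six subcases. One further choice suffices.

> **Corollary 3** ([1]). The conclusions of Theorem 1 hold for every multi-cycle with at least four agents.

*Proof.* Even cycles are bipartite, so let the length be odd and at least five. Pick adjacent agents $a,b$ and set $E_{ab}$ aside. What remains is a multi-path whose ends $a,b$ lie on the same side. Call that side $T$, and let $X$ be the allocation from Section 4.

Let $a',b'\in S$ be the path neighbours of $a,b$. They are distinct, and the construction gives $X_a\subseteq E_{a'}$ and $X_b\subseteq E_{b'}$. Hence
$$X_a\cap E_b=X_b\cap E_a=\emptyset. \tag{3}$$
No agent $k\ne a,b$ envies $X_a\cup X_b$. For $k\in T$ this is the last part of the EFX verification in Section 4. For $k\in S$, at most one of $X_a,X_b$ meets $E_k$, and $k$ envies neither.

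Split $E_{ab}$ into $H$ and $L$ by applying Lemma 2 to $v_b$. Agent $a$ takes as her new bundle the one she prefers of $H$ and $X_a\cup L$. The other set is added to $X_b$. We check all affected pairs.

- No third agent envies $a$ or $b$, since their bundles lie in $X_a\cup X_b\cup E_{ab}$ and $E_{ab}$ is irrelevant to her.
- Neither $a$ nor $b$ loses value, so both still satisfy EFX towards every third agent.
- By (3), agent $a$ values $b$'s bundle exactly as she values the set she rejected, so she does not envy $b$.
- If $a$ took $H$, then $b$ holds $L$ and satisfies EFX towards $a$ by (1). Otherwise $b$ holds $H$, and (3) and (1) give $v_b(X_a\cup L)=v_b(L)\le v_b(H)$.

The extra work is one application of Lemma 2 and one comparison. ∎

For the triangle with MMS-feasible valuations, [1] quotes the three-agent theorem of [10]. We add nothing to that case.
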